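\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\kket}[1]{|\,#1\,\rangle\!\rangle}

\title{All Homogeneous D-branes in Orbifolds with Discrete Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify D-branes of type IIB string theory on $\RR^8/\Gamma$, for every finite $\Gamma\subset Spin(8)$ and every discrete torsion, without prescribing a gluing condition for the free fields. We require a unitary superconformal boundary condition whose components on the covering space are translation invariant along a subspace and have a finite annulus amplitude per unit volume. We show that such a component is always a flat brane with constant field strength. The orbifold branes then correspond one to one to graded representations of the stabilizer crossed with a Clifford algebra, and we give their boundary states. For localized branes no symmetry is assumed. Each of them is a sum of D-instantons labelled by projective representations, so the list proposed by Douglas is complete.
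\end{abstract}

\section{Introduction}
\label{Introduction}

In this paper we determine the D-branes of type IIB orbifolds $\RR^8/\Gamma$ with discrete torsion \cite{Vafa}. Douglas and Fiol proposed that the Chan--Paton factors in these theories carry projective representations of the orbifold group \cite{Douglas,DouglasFiol}. For nonabelian groups, boundary states at the fixed point were constructed in \cite{BCR}, and extended ones by Hauer and Krogh \cite{HK}. These authors take $\Gamma\subset U(4)$, impose a linear gluing condition with a matrix $S\in U(4)$, and show that projective characters of the stabilizer of $S$ satisfy open--closed duality. Outside this class the rule changes. For $\ZZ_n\times\ZZ_n$ there are branes whose Chan--Paton cocycle differs from the discrete torsion, because of fermionic zero modes \cite{Gaberdiel,CG}. These examples agree with equivariant K-theory \cite{KPQ}, which Karoubi computed for any real representation in terms of Clifford algebras \cite{Karoubi}.

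All these constructions start from a linear gluing condition. Conformal invariance does not imply one, and already a single boson has other boundary conditions \cite{CKLM,GR}. For one non-compact boson they have been classified, and only the Dirichlet ones have a finite $g$-function \cite{CLR}. We know of no such classification for several bosons. The constructions above therefore do not tell us whether the orbifold has further branes, even among those localized at the singularity.

Our aim is to remove both the gluing ansatz and the restriction to $U(4)$, and to prove that the resulting list is complete. We call a boundary condition on $\RR^8$ \emph{homogeneous} if it is invariant under translations along a linear subspace $N$ and its annulus amplitude per unit volume of $N$ is finite. The case $N=0$ is allowed and involves no symmetry. Within the usual axioms of unitary boundary conformal field theory, listed in section \ref{Consistency}, we obtain the following result.

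Every elementary homogeneous superconformal boundary condition is a flat brane. It lies along an affine subspace $P$ parallel to $N$ and obeys a linear gluing condition with a matrix $S\in O(8)$. Let $H\subset\Gamma$ be the stabilizer of $(P,S)$, and let $N_0=\ker(1+S)$. The elementary orbifold branes built from this brane and its images correspond one to one to the irreducible $\ZZ_2$-graded unitary representations $E$ of the algebra
\begin{equation}
\label{algebra}
\begin{gathered}
\{\psi_0(v),\psi_0(v')\}=2\,v\cdot v',\qquad \gamma(g)\gamma(h)=c(g,h)\,\gamma(gh),\\
\gamma(h)\,\psi_0(v)=(-1)^{\chi(h)}\,\psi_0(A(h)v)\,\gamma(h),
\end{gathered}
\end{equation}
where $v,v'\in N_0$ and $g,h\in H$. Here $A$ is the action on $\RR^8$ and the pair $(c,\chi)$ is the discrete torsion. The $\psi_0(v)$ are odd and hermitian, and $\gamma(h)$ is unitary with parity $\chi(h)$. The boundary states are
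\begin{equation}
\label{mainstate}
\kket{E;P,S}=\frac{1}{\sqrt{|\widehat\Gamma|}}\sum_{[f]\in\widehat\Gamma/\widehat H}\ \sum_{h\in\widehat H}
\Tr_E\big(\gamma(h)\,\omega_h\big)\ \widehat f\,\kket{h;P,S}\,.
\end{equation}
The hats on the groups denote the inclusion of the GSO projection, and $\widehat f$ is the action of $f$ with discrete torsion. The product of zero modes $\omega_h$ and the Ishibashi states are defined in section \ref{States}. For $\Gamma\subset U(4)$ and $S\in U(4)$ we recover the states of \cite{HK}. For $N=0$ we find that every localized brane is a sum of the D-instantons of \cite{Douglas,DouglasFiol}.

The main new step is the derivation of the gluing condition. It adapts the twist argument of Lieb, Schultz and Mattis \cite{LSM}: a vertex operator with small momentum and winding produces open strings of small energy, unless the corresponding current vanishes on the boundary. It also uses the boundary expansion of free fields, in the spirit of \cite{LLRZ}. The passage to the orbifold uses symmetry lines as in \cite{FFRS,CR,BCP}. The algebra \eqref{algebra} is a twisted form of the one in \cite{Karoubi}, and we realize it by the zero mode mechanism of \cite{CG}.

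Section \ref{Orbifold} describes the orbifold theories and our assumptions. In section \ref{Covering} we prove that homogeneous branes on the covering space are flat. In section \ref{Physical} we classify the orbifold branes, compute their boundary states, and extend the classification to toroidal orbifolds. Section \ref{Conclusion} contains our conclusions.

\section{Orbifold theories}
\label{Orbifold}

As in \cite{HK}, we use light-cone gauge with Dirichlet conditions in the light-cone directions. The parent theory consists of eight non-compact bosons $X^\mu$ and their partners $\psi^\mu,\tilde\psi^\mu$. The currents $J=i\partial X$ and $\tilde J=i\bar\partial X$ are normalized so that $J^\mu(z)J^\nu(w)\sim\delta^{\mu\nu}/(z-w)^2$. A finite group $\Gamma$ acts on all these fields by orthogonal matrices $A(g)$. The full orbifold group is
\begin{equation*}
\widehat\Gamma=\Gamma\times\{1,(-1)^{F_L}\}\times\{1,(-1)^F\}\,.
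\end{equation*}
Its worldsheet anomaly vanishes if and only if $A$ lifts to a homomorphism $\Gamma\to Spin(8)$ \cite{DET}. We assume that such a lift is given. No complex structure and no spacetime supersymmetry will be needed.

\subsection{Discrete torsion}
\label{Torsion}

For given $A$, the type IIB orbifolds differ by the choice of the lift, by a $U(1)$-valued 2-cocycle $c$ on $\Gamma$, and by a homomorphism $\chi:\Gamma\to\ZZ_2=\{0,1\}$ \cite{DET}. The cocycle multiplies the action of $g$ on the $h$-twisted sector by the phase \cite{HK}
\begin{equation*}
\varepsilon(h,g)=\frac{c(ghg^{-1},g)}{c(g,h)}\,.
\end{equation*}
The homomorphism $\chi$ is a discrete torsion between $\Gamma$ and $(-1)^F$. We measure both from the geometric action of $\Gamma$, by which we mean the change of variables in the path integral. This action leaves the boundary condition of a D-instanton at a fixed point unchanged.

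To describe branes we use \emph{junctions}. A junction $y:b\to b'$ is a boundary changing operator of weight zero. Junctions are composed by the operator product and are graded by $(-1)^F$. Reversing the grading of a boundary condition turns a brane into its antibrane \cite{MS}. We call $b$ \emph{elementary} if its only even junctions with itself are multiples of the identity. A symmetry $g$ maps $b$ to a boundary condition $gb$, and a junction $gb\to b$ is a topological endpoint for the symmetry line of $g$.

A D-brane in the orbifold is a boundary condition $b$ of the parent theory together with unitary junctions $u_g:gb\to b$. For $g,h\in\Gamma$, the parity of $u_g$ is $\chi(g)$ and
\begin{equation}
\label{equivariant}
u_g\;g(u_h)=c(g,h)\,u_{gh}\,.
\end{equation}
The same relation holds for group elements containing $(-1)^{F_L}$, with phases that are fixed by the closed string theory and that we will not need. Two branes are identified if an even unitary junction intertwines their $u_g$.

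This is the worldsheet form of the usual definition \cite{DM}. It is shown in \cite{FFRS,CR,BCP}, by moving topological lines, that such data inherit the sewing relations of the parent theory. Conversely, a boundary condition of the orbifold yields such data by fusion with the topological interface between the two theories. The open strings of the orbifold are the invariant ones, and the boundary state is
\begin{equation}
\label{orbistate}
\frac{1}{\sqrt{|\widehat\Gamma|}}\sum_{h\in\widehat\Gamma}\ket{b,h}\,,
\end{equation}
where $\ket{b,h}$ is the state created by the boundary with the line $h$ ending on it.

\subsection{Consistency and homogeneous branes}
\label{Consistency}

We make two assumptions about $b$.
\begin{enumerate}
\item It is a unitary superconformal boundary condition. The stress tensors are glued by $T=\tilde T$, and on each elementary summand the supercurrents are glued by $G=\eta\tilde G$ with $\eta=\pm1$. Correlation functions are reflection positive, boundary operators correspond to open string states, and the bulk and boundary operator expansions converge and obey the sewing relations \cite{CL}. This includes open--closed duality between $b$ and the ordinary flat branes.
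\item It is a finite sum of elementary homogeneous boundary conditions. This means that each summand has a subspace $N\subset\RR^8$ such that every translation $T_a$ with $a\in N$ has an even unitary junction with that summand. The Neveu--Schwarz (NS) strings with both ends on the summand then split into spaces $\HH_k$ of momentum $k\in N$. We require, for some $t>0$ and before any projection,
\begin{equation}
\label{finite}
\int_N dk\ \Tr_{\HH_k}\,e^{-tL_0}<\infty\,.
\end{equation}
\end{enumerate}
As usual, amplitudes are taken per unit volume of $N$, and disk correlators are divided by the disk partition function.

We call a brane \emph{localized} if the NS trace $\Tr\,e^{-tL_0}$ of $b$ is finite. In that case the second assumption holds automatically with $N=0$. Indeed, the weight zero operators form a finite dimensional $C^*$-algebra, and its minimal even projections split $b$ into elementary summands.

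The sewing relations cannot be replaced by the duality test of \cite{HK}, even when the gluing is linear. Take $\ZZ_2\times\ZZ_2\subset SU(3)$ with discrete torsion, and $S\in U(4)$ with stabilizer $\{1,g\}$. Give the two Ishibashi states the coefficients $(1,e^{i\theta})$. The fractional instanton has coefficients $(2,0)$ on this subgroup. The overlaps of our state with the instanton, with itself and with its image then involve $(2,0)$, $(1,1)$ and $(1,-1)$. These are characters for every $\theta$, although only two values of $\theta$ come from projective representations.

\section{Boundary states on the covering space}
\label{Covering}

In this section $b$ is a single elementary homogeneous boundary condition, and the group $\Gamma$ plays no role. We will show that $b$ is an ordinary flat brane.

\subsection{The sector of zero momentum}
\label{Gap}

We first show that $L_0$ has discrete spectrum on $\HH_0$. For $N=0$ this is immediate from \eqref{finite}. Otherwise choose a smooth function $f(\sigma)$ supported in the interior of the string, with $\int f=1$, and put
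\begin{equation*}
U_k=\exp\Big(ik\cdot\!\int f(\sigma)X(\sigma)\,d\sigma\Big),\qquad k\in N\,.
\end{equation*}
This unitary operator maps $\HH_0$ onto $\HH_k$. It involves only the interior, where the free commutation relations hold. Hence $U_k^\dagger L_0U_k$ equals $L_0$ plus an operator linear in $k$ plus a number quadratic in $k$, and
\begin{equation*}
U_k^\dagger L_0U_k+U_{-k}^\dagger L_0U_{-k}=2L_0+\kappa\,k^2
\end{equation*}
for a constant $\kappa$. Both terms on the left are nonnegative. By the min-max principle, the $n$-th level in $\HH_k$ is at most $\kappa k^2$ plus twice the $n$-th level in $\HH_0$. By \eqref{finite} the levels in $\HH_k$ tend to infinity for almost all $k$, so the levels in $\HH_0$ do as well. In particular there is a gap $\delta>0$:
\begin{equation}
\label{gap}
\mathrm{spec}\,(L_0|_{\HH_0})\subset\{0\}\cup[\delta,\infty)\,.
\end{equation}

Next we look for vertex operators that act within $\HH_0$. For $\lambda=(p_L,p_R)\in\RR^{16}$ let $V_\lambda=e^{ip_L\cdot X_L+ip_R\cdot X_R}$. This operator is the endpoint of a translation line $T_a$, with $a$ proportional to the winding $p_L-p_R$. If the winding lies in $N$, the other end of the line can be attached to the boundary by a junction. We denote the resulting operator on open strings by $W_\lambda$.

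Since $b$ is elementary, the even junction is unique up to a factor. Translations along $N$ therefore multiply $W_\lambda$ by a phase, so that $W_\lambda$ carries a definite momentum $k(\lambda)\in N$. The operator product shows that $k(\lambda+\lambda')=k(\lambda)+k(\lambda')$. For $\lambda=(p,p)$ there is no line, and $k(\lambda)$ is the orthogonal projection of $p$ to $N$. Consider
\begin{equation*}
K=\{\lambda:\ p_L-p_R\in N,\ \ k(\lambda)=0\}\,.
\end{equation*}
By additivity, $\lambda\in K$ implies $\lambda/m\in K$ for every positive integer $m$. The set $K$ contains $(p,p)$ for all $p\in N^\perp$. It also contains an element of each winding in $N$, because any momentum can be cancelled by adding some $(p,p)$. The real span of $K$ therefore has dimension at least eight.

\subsection{Currents at the boundary}
\label{Currents}

We need a bound on disk one-point functions. Work on the upper half plane, and let $\Omega\in\HH_0$ be the identity operator. Let $\phi$ be a quasi-primary field of weight $d$ made of $J$ and its derivatives. A boundary quasi-primary of weight $d'$ enters the boundary expansion of $\phi(z)$ with the factor $(\mathrm{Im}\,z)^{d'-d}$. Since $\phi$ is holomorphic, only $d'=d$ can occur, and
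\begin{equation*}
\phi(z)\,\Omega=e^{zL_{-1}}\,\iota(\phi)
\end{equation*}
with a quasi-primary $\iota(\phi)\in\HH_0$ of weight $d$. In particular $\langle\phi\rangle=0$ for $d>0$. Only the identity then contributes when $\langle\phi^\dagger(z)\phi'(w)\rangle$ is evaluated by the bulk operator product, so $\iota$ preserves inner products. The antiholomorphic fields give a second isometry $\tilde\iota$.

The mixed two-point function vanishes for unequal weights. For equal weights it is $\langle\iota\phi,\tilde\iota\phi'\rangle(z-\bar w)^{-2d}$ up to a sign. On the unit disk this becomes
\begin{equation}
\label{mixed}
\langle\phi^\dagger(z)\,\tilde\phi'(\bar w)\rangle=\pm\frac{\langle\iota\phi,\tilde\iota\phi'\rangle}{(1-z\bar w)^{2d}}\,,
\end{equation}
with a sign depending only on $d$.

Let $B(\xi,\tilde\xi)$ be the disk one-point function at the origin of the bulk state $\xi\otimes\tilde\xi$, where $\xi$ and $\tilde\xi$ lie in the left and right bosonic Fock spaces of zero momentum. These spaces are spanned by quasi-primaries and their $L_{-1}$ descendants. The coefficient of $(z\bar w)^n$ in $(1-z\bar w)^{-2d}$ is the squared norm of $L_{-1}^n\phi/n!$ for a unit vector $\phi$. Expanding \eqref{mixed}, we see that $B$ is block diagonal in $(d,n)$, and that in an orthonormal basis each block is $\pm\langle\iota\phi,\tilde\iota\phi'\rangle$. As $\iota$ and $\tilde\iota$ are isometries, each block has norm at most one. Thus $B$ pairs only states of equal level, and
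\begin{equation}
\label{contraction}
|B(\xi,\tilde\xi)|\le\|\xi\|\,\|\tilde\xi\|\,.
\end{equation}

For the currents themselves we write $j^\mu=\iota(J^\mu)$ and $\tilde j^\mu=\tilde\iota(\tilde J^\mu)$. Each of these two families is orthonormal. With $M^{\mu\nu}=\langle j^\mu,\tilde j^\nu\rangle$, the sign in \eqref{mixed} is negative and
\begin{equation}
\label{levelone}
B\big(\alpha^\mu_{-n}\ket0,\ \tilde\alpha^\nu_{-n}\ket0\big)=-n\,M^{\mu\nu}\,.
\end{equation}
Neumann conditions have $M=1$ and Dirichlet conditions have $M=-1$. For a general boundary condition we only know so far that $\|M\|\le1$.

\subsection{Derivation of the gluing condition}
\label{Gluing}

Fix $\lambda\in K$ and a positive integer $m$. On the strip $|\mathrm{Im}\,w|<\pi/2$, let $C_m(\tau)$ be the two-point function of $W_{\lambda/m}$ at $w=-\tau/2$ and its adjoint at $w=\tau/2$. We compute it in two channels.

In the open string channel all intermediate states lie in $\HH_0$, because $\lambda/m\in K$. Reflection positivity gives $C_m(\tau)=\sum_n\rho_n e^{-\Delta_n\tau}$ with $\rho_n\ge0$. The states of weight zero drop out of the difference $C_m(\tau)-C_m(\tau+1)$. The gap \eqref{gap} then implies, for $\tau\ge1$,
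\begin{equation}
\label{decay}
0\le C_m(\tau)-C_m(\tau+1)\le e^{-\delta(\tau-1)}\big(C_m(1)-C_m(2)\big)\,.
\end{equation}

In the closed string channel the two junctions cancel, being adjoint unitaries. This leaves a line that joins the two vertex operators and does not touch the boundary. We normalize $W_{\lambda/m}$ so that the identity has coefficient one in their product. The map $z=\tanh(w/2)$ takes the strip to the disk and the two points to $\pm s$, where $s=\tanh(\tau/4)$. The free field operator product gives
\begin{equation}
\label{bulkchannel}
C_m(\tau)=\Big(2\sinh\frac\tau2\Big)^{-(p_L^2+p_R^2)/m^2}\,
B\Big(e^{-p_L\cdot\mathsf a/m}\ket0,\ e^{-p_R\cdot\tilde{\mathsf a}/m}\ket0\Big)\,,
\qquad
\mathsf a^\mu=\sum_{n>0\ \mathrm{odd}}\frac{2s^n}{n}\,\alpha^\mu_{-n}\,,
\end{equation}
and $\tilde{\mathsf a}$ is defined in the same way. The prefactor combines the distance $2s$ with the derivative $dz/dw=(1-s^2)/2$ at each point. The vector $\mathsf a^\mu\ket0$ has squared norm
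\begin{equation*}
\sum_{n>0\ \mathrm{odd}}\frac{4s^{2n}}{n}=2\log\frac{1+s^2}{1-s^2}=2\log\cosh\frac\tau2\,.
\end{equation*}
This is finite, so the coherent states in \eqref{bulkchannel} are normalizable and depend analytically on $1/m$. By \eqref{contraction} we may expand \eqref{bulkchannel} in $1/m$ at fixed $\tau$. Terms with oscillators on one side only vanish, since $B$ pairs equal levels. Using \eqref{levelone} we get
\begin{equation*}
\begin{gathered}
C_m(\tau)=1-\frac{\varphi(\tau)}{m^2}+O(m^{-3})\,,\\
\varphi(\tau)=(p_L^2+p_R^2)\log\Big(2\sinh\frac\tau2\Big)+2\,p_L\cdot Mp_R\,\log\cosh\frac\tau2\,.
\end{gathered}
\end{equation*}
The number $p_L\cdot Mp_R$ is real because $C_m$ is.

Now multiply \eqref{decay} by $m^2$ and let $m\to\infty$. The result is
\begin{equation*}
0\le\varphi(\tau+1)-\varphi(\tau)\le e^{-\delta(\tau-1)}\big(\varphi(2)-\varphi(1)\big)\,.
\end{equation*}
As $\tau\to\infty$ the right hand side tends to zero, while the middle tends to
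\begin{equation*}
\tfrac12\big(p_L^2+p_R^2+2\,p_L\cdot Mp_R\big)=\tfrac12\,\big\|\,p_L\cdot j+p_R\cdot\tilde j\,\big\|^2\,.
\end{equation*}
We conclude that
\begin{equation}
\label{null}
p_L\cdot j+p_R\cdot\tilde j=0\qquad\text{for all }\lambda\in K\,.
\end{equation}

The solutions $\lambda\in\RR^{16}$ of this equation form a linear space $\Lambda$. On $\Lambda$ we have $|p_L|=|p_R|$, by orthonormality, so $\dim\Lambda\le8$. Since $\Lambda$ contains $K$, it equals the span of $K$ and has dimension eight. It is therefore the graph $p_R=S^Tp_L$ of a matrix $S\in O(8)$, and \eqref{null} reads $j+S\tilde j=0$. The windings in $\Lambda$ fill out $N$, which means that $N=\mathrm{im}(1-S)$ and $N^\perp=\ker(1-S)$.

The boundary supercharge $G_{1/2}$ maps $j$ and $\tilde j$ to the boundary values of $\psi$ and $\eta\tilde\psi$. A boundary operator vanishes if the corresponding state does. On the boundary we thus have
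\begin{equation}
\label{gluing}
J+S\tilde J=0\,,\qquad \psi+\eta\,S\tilde\psi=0\,.
\end{equation}
These are the gluing conditions postulated in \cite{HK}, now with a general orthogonal matrix.

\subsection{The position of the brane}
\label{Position}

For each $S$, each $\eta$ and each affine subspace $P$ parallel to $N$ there is a standard brane $D(P,S,\eta)$ obeying \eqref{gluing}. On $N$ the matrix $-S$ is the Cayley transform of an antisymmetric matrix, which up to normalization is a constant field strength $\FF$ on the brane \cite{ACNY}. If $\dim N$ is odd, the brane is non-BPS and carries a boundary Majorana fermion \cite{Witten}. These branes are elementary and homogeneous. We now show that $b$ is one of them.

Consider NS strings with the gluing \eqref{gluing} at both ends. The doubling trick gives one set of modes $\alpha_n,\psi_r$, and $L_0$ has its free field form. The strings therefore form Fock modules, whose ground states have weight $\alpha_0^2/2$. The operator $V_p\equiv V_{(p,p)}$ shifts $\alpha_0$ by $(1-S)p$.

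For $p\in N^\perp$ there is no shift. The leading term in the boundary expansion of $V_p$ is then an even operator of weight zero, and hence a number:
\begin{equation*}
V_p(z)\sim\beta(p)\,(2\,\mathrm{Im}\,z)^{-p^2}\,.
\end{equation*}
The two-point function of such operators has one block in each channel, and sewing gives $\beta(p)\beta(q)=\beta(p+q)$ \cite{RS}. Hermiticity gives $\beta(-p)=\overline{\beta(p)}$. A measurable solution has the form $\beta(p)=e^{ip\cdot x}$ for a unique $x\in N^\perp$. We put $P=x+N$ and $D=D(P,S,\eta)$.

The gluing condition and the function $\beta$ fix the untwisted NSNS boundary state up to a factor. The state of $b$ is thus a positive multiple of that of $D$. Their overlap is nonzero, so by open--closed duality there are strings between $D$ and $b$. Moving $V_p$, with $p\in N^\perp$, from one end of such a string to the other multiplies its boundary value by $e^{2\pi i\,p\cdot\alpha_0}$. Both ends have the same $\beta$, and therefore $\alpha_0\in N$. The operators $V_p$ with $p\in N$ shift $\alpha_0$ by arbitrary vectors in $N$. They annihilate no state, since $V_{-p}V_p$ contains the identity. Hence some Fock module has $\alpha_0=0$, and its ground state is a nonzero junction $y:D\to b$, which we can take to be even or odd. Both $y^\dagger y$ and $yy^\dagger$ are even, so they are multiples of the identity, and $y$ is proportional to a unitary.

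To summarize, $b$ is isomorphic to $D(P,S,\eta)$, possibly with the grading reversed. There are no junctions between branes with different data $(P,S,\eta)$, because a junction commutes with bulk fields and so preserves both \eqref{gluing} and $\beta$.

\section{Physical boundary states from probe strings}
\label{Physical}

We return to the orbifold, where we have to find all solutions of \eqref{equivariant}. An element $g\in\Gamma$ maps the data $(P,S,\eta)$ to $(A(g)P,\,A(g)SA(g)^{-1},\,\eta)$, and $(-1)^{F_L}$ reverses $\eta$. A brane splits into a sum over orbits of these data, so it suffices to treat one orbit. Choose a representative $(P,S,+)$ with stabilizer $H\subset\Gamma$, and let $b_0$ be the sum of all summands of $b$ with these data.

The junctions $u_h$ with $h\in H$ restrict to $b_0$, and they determine all the others. Indeed, $u_f$ identifies $fb_0$ with another part of $b$. If $gf=f'h$ with $h\in H$, then by \eqref{equivariant} the junction $u_g$ acts on that part as
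\begin{equation}
\label{induced}
\frac{c(g,f)}{c(f',h)}\ f'(u_h)\,.
\end{equation}
Conversely, choose coset representatives $f$. By the cocycle identity, \eqref{induced} extends any solution on $b_0$ to a solution on the sum of its images, just as for induced projective representations. Elements containing $(-1)^{F_L}$ are included in the same way with their own phases. We are left with the equations \eqref{equivariant} for $H$ acting on $b_0$.

\subsection{The Chan--Paton algebra}
\label{ChanPaton}

The point $x\in P$ closest to the origin is fixed by $H$. As a probe we place a D-instanton of the parent theory at $x$, with $\eta=+$. It need not be a brane of the orbifold. Let $E(b_0)$ be the space of NS ground states of the strings from the probe to $b_0$.

In a direction where $S$ has the eigenvalue $e^{2\pi i\theta}$, these strings have bosonic modes in $\ZZ+\theta$ and fermionic modes in $\ZZ+\frac12+\theta$. The bosons have a unique ground state, since one end is fixed at a point of $P$. The fermions have zero modes exactly along $N_0=\ker(1+S)$. We write them as $\psi_0(v)$, normalized as in \eqref{algebra}. They generate the Clifford algebra $\mathrm{Cl}(N_0)$, and $E(b_0)$ is a graded module over it.

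The eigenvalues of $S$ other than $\pm1$ come in pairs, so $\dim N_0$ and $\dim N$ have the same parity. For the standard brane $D$ there are two cases. If $\dim N$ is even, $E(D)$ is the spinor module, and only scalars supercommute with the zero modes. If $\dim N$ is odd, $E(D)$ is the spinor module of the zero modes together with the boundary Majorana fermion. The operators that supercommute with the zero modes are then spanned by the identity and that fermion. In both cases $E(D)$ is the irreducible graded module, which is unique up to reversal of the grading, and the operators that supercommute with $\mathrm{Cl}(N_0)$ are exactly the junctions of $D$ with itself.

By section \ref{Covering}, $b_0$ is a sum of copies of $D$ with either grading. Two facts follow by taking direct sums. First, every finite dimensional graded unitary module of $\mathrm{Cl}(N_0)$ is $E(b_0)$ for some $b_0$. Second, letting a junction act on the end of the probe string gives a bijection
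\begin{equation}
\label{bijection}
\{\text{junctions }b_0\to b_0'\}\ \longrightarrow\ \{\text{maps }E(b_0)\to E(b_0')\text{ supercommuting with }\psi_0\}\,.
\end{equation}
We write it as $y\mapsto E(y)$. It respects products, adjoints and parity.

The geometric action of $h\in H$ leaves the probe unchanged. It therefore gives even unitary maps $\mathcal U_h:E(b_0)\to E(hb_0)$, which satisfy
\begin{equation*}
\mathcal U_g\,\mathcal U_h=\mathcal U_{gh}\,,\qquad
\mathcal U_h\,\psi_0(v)=\psi_0(A(h)v)\,\mathcal U_h\,,\qquad
\mathcal U_h\,E(y)=E(h(y))\,\mathcal U_h\,.
\end{equation*}
Given a unitary junction $u_h:hb_0\to b_0$ of parity $\chi(h)$, define
\begin{equation*}
\gamma(h)=E(u_h)\,\mathcal U_h\,.
\end{equation*}
This is a unitary operator on $E(b_0)$ of parity $\chi(h)$, and it obeys the last relation in \eqref{algebra}. Conversely, if $\gamma(h)$ has these properties, then $\gamma(h)\,\mathcal U_h^{-1}$ supercommutes with the zero modes. By \eqref{bijection} it comes from a unique junction $u_h$. Finally,
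\begin{equation*}
\gamma(g)\gamma(h)=E\big(u_g\,g(u_h)\big)\,\mathcal U_{gh}\,,
\end{equation*}
so \eqref{equivariant} is equivalent to $\gamma(g)\gamma(h)=c(g,h)\gamma(gh)$.

Under \eqref{bijection}, isomorphisms of branes become even unitary intertwiners, and sums of branes become direct sums. We conclude that the orbifold branes over the orbit of $(P,S)$ correspond one to one to the finite dimensional graded unitary representations of \eqref{algebra}, and the elementary branes to the irreducible ones. Every representation gives a solution of \eqref{equivariant}. All these branes therefore exist, and by section \ref{Torsion} they are mutually consistent in both the NS and the Ramond sector.

\subsection{Explicit boundary states}
\label{States}

Let $\widehat H=H\times\{1,(-1)^F\}$, and let $\gamma((-1)^F)$ be the grading operator of $E=E(b_0)$. An element $h\in\widehat H$ acts on the fermions by a matrix $A_F(h)$, equal to $A(h)$ up to a sign. Define
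\begin{equation*}
Z_h=\{v\in N_0:\ A_F(h)v=-v\}\,,\qquad \omega_h=\psi_0(e_1)\cdots\psi_0(e_r)\,,
\end{equation*}
where $e_1,\dots,e_r$ is an ordered orthonormal basis of $Z_h$, and $\omega_h=1$ if $Z_h=0$. The fermions along $Z_h$ are those that have a zero mode on the $h$-twisted cylinder between the probe and the brane.

In the closed string sector twisted by $h$, the conditions \eqref{gluing} form a maximal set of commuting or anticommuting combinations of modes. They have a unique solution, up to a factor, for each $h$-invariant momentum $p\in N^\perp$. The dependence on $p$ is fixed by $\beta(p)$. This defines the Ishibashi state $\kket{h;P,S}$ up to normalization, and $\ket{b_0,h}$ is a multiple of it.

We normalize the Ishibashi state through its cylinder amplitude with the probe, with each fermion $e_i\cdot\psi$ inserted once. Let $Z^{\rm osc}_h(t)$ be the trace of $h\,e^{-tL_0}$ over the nonzero modes of the probe string, including the ground state energy. Since $S$ and $A(h)$ commute, $\RR^8$ splits into lines and planes on which both act by signs or rotations. In each of them the cylinder amplitude and the oscillator trace are the standard theta function expressions, related by a modular transformation. The only factors that would vanish are those of the fermions along $Z_h$, and the insertions absorb their zero modes. The cylinder amplitude is thus a nonzero constant times $Z^{\rm osc}_h(t)$, and we scale $\kket{h;P,S}$ so that this constant is one. This also absorbs the sign that the superghosts contribute to $(-1)^F$.

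Now evaluate the same amplitude for $\ket{b_0,h}$ in the open string channel. The inserted fermions are independent and each appears once, so only their zero modes contribute. The trace factorizes into $\Tr_E(\gamma(h)\,\omega_h)\,Z^{\rm osc}_h(t)$. Hence
\begin{equation}
\label{coefficient}
\ket{b_0,h}=\Tr_E\big(\gamma(h)\,\omega_h\big)\,\kket{h;P,S}\,.
\end{equation}

In \eqref{orbistate}, the image $fb_0$ contributes to the sectors twisted by $fhf^{-1}$ with $h\in\widehat H$. Its contribution is $\widehat f\,\ket{b_0,h}$, where $\widehat f$ is the action of $f$ in the orbifold theory. For $\chi=0$ and $f,h\in\Gamma$ this action is $\varepsilon(h,f)f$, as one also sees by putting $g=fhf^{-1}$ and $f'=f$ in \eqref{induced}. Summing \eqref{coefficient} over images gives \eqref{mainstate}.

\subsection{Projective representations}
\label{Projective}

We now express the answer in terms of representations of $H$ alone. Write the action of $h$ on $N_0$ as a product of reflections in unit vectors, and let $\sigma(h)$ be the product of the corresponding zero modes. Let $o(h)\in\{0,1\}$ be the number of reflections modulo two, so that $o(h)=1$ when $h$ reverses the orientation of $N_0$. Then
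\begin{equation*}
\sigma(h)\psi_0(v)=(-1)^{o(h)}\psi_0(A(h)v)\,\sigma(h)\,,\qquad \sigma(g)\sigma(h)=w(g,h)\,\sigma(gh)\,,
\end{equation*}
where $w=\pm1$ is the cocycle of the Pin cover. The operators $\gamma'(h)=\sigma(h)^{-1}\gamma(h)$ have parity $\chi+o$ and supercommute with the zero modes. Substituting $\gamma=\sigma\gamma'$ into \eqref{algebra} and moving $\sigma(h)$ past $\gamma'(g)$, we find that their cocycle is
\begin{equation}
\label{shift}
c'(g,h)=c(g,h)\,w(g,h)\,(-1)^{(\chi(g)+o(g))\,o(h)}\,.
\end{equation}

If $\dim N$ is even, $\mathrm{Cl}(N_0)$ is a matrix algebra and $E$ is the spinor module times a Chan--Paton space $R$. The branes are then labelled by \emph{graded} projective representations of $H$ with cocycle $c'$, in which $h$ has parity $\chi(h)+o(h)$.

If $\dim N$ is odd, factoring out a spinor module leaves one odd generator $\zeta$ with $\zeta^2=1$. On the remaining space, the operators $\gamma'(h)$ for even $\gamma'(h)$ and $i\zeta\gamma'(h)$ for odd $\gamma'(h)$ preserve the even subspace $R$ and again have cocycle $c'$. The whole space is recovered as $R\oplus\zeta R$. The branes are then labelled by \emph{ungraded} projective representations with cocycle $c'$.

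When $o=0$, the Chan--Paton cocycle is cohomologous to the discrete torsion if and only if $w$ is trivial in $H^2(H,U(1))$. This says that $N_0$ has an invariant Spin$^c$ structure, and is the equivariant form of the condition in \cite{FW}. Let us look at some cases.

\paragraph{Localized branes.}
For $N=0$ we have $S=1$, $P=\{x\}$ and $c'=c$. The representation $E$ is a graded projective representation of the stabilizer of $x$, and the coefficients in \eqref{mainstate} are its characters. For $\chi=0$ an irreducible $E$ is purely even or purely odd, which gives the fractional instantons and anti-instantons. Their existence was an assumption in \cite{HK}. By section \ref{Consistency}, every localized brane is a sum of these, placed at finitely many points of the orbifold. This holds exactly in $\alpha'$ and with no ansatz for the boundary condition.

\paragraph{Gluing conditions in $U(4)$.}
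If $A(\Gamma)$ and $S$ lie in the same $U(4)$, then $N_0$ is a complex representation of $H$. Its spinor module is the exterior algebra $\bigwedge N_0$, on which $H$ acts linearly. Using this action in place of $\sigma$ gives $E=\bigwedge N_0\otimes R$, where $R$ has cocycle $c$. The coefficient \eqref{coefficient} becomes the character of $R$ times a trace over $\bigwedge N_0$. That trace has a factor $1+e^{i\theta}$ for each eigenvalue $e^{i\theta}\ne-1$ of $A_F(h)$ on $N_0$, and a factor $\pm2i$ for each eigenvalue $-1$. It is nonzero and can be absorbed into the Ishibashi state. This gives the formula of \cite{HK}, and shows that there are no other branes with these data.

\paragraph{The group $\ZZ_2\times\ZZ_2$.}
Take the standard action on $\CC^3$ with $c=1$ and $\chi=0$, and a brane with $\FF=0$ and even $\dim N$. If it has one real direction in each complex plane, then $o=0$ and $w$ is nontrivial, so $R$ is projective. If it has one real direction in two of the planes and none in the third, then $R$ is projective and two group elements are odd. With a single such direction, $R$ is linear and two elements are odd. These are the three patterns found in \cite{CG}.

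\paragraph{The icosahedral group.}
Let $A_5$ act on $\CC^3$ by real rotations. Let $N$ be the real slice together with one inert direction, and $\FF=0$. Then $w$ is the class of the binary icosahedral group, the nontrivial element of $H^2(A_5,U(1))=\ZZ_2$. Without discrete torsion the elementary branes have ranks $2,2,4,6$, and with it they have ranks $1,3,3,4,5$. For the fractional instantons the two lists are interchanged.

\subsection{Toroidal orbifolds}
\label{Toroidal}

The classification extends to any discrete subgroup $\Gamma\subset\RR^8\rtimes Spin(8)$. The cocycle $c$ then includes the $B$-field and the generalized discrete torsion of \cite{BST}. We keep \eqref{equivariant} as the definition of a brane, and allow $b$ to be a locally finite sum of homogeneous boundary conditions. Section \ref{Covering} and the reduction to the stabilizer are unchanged. The only new point is that $H$ need not fix a point of $P$.

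Choose $x\in P$ and write $h=T_{a_h}h_0$, where $h_0$ fixes $x$ and $a_h\in N$. In the gauge $\frac12\FF(X-x,dX)$, a translation is compensated by a gauge transformation. This provides junctions
\begin{equation*}
\mu_a=e^{\frac i2\FF(a,X-x)}:\ T_ab_0\to b_0\,,\qquad
\mu_a\,T_a(\mu_{a'})=e^{\frac i2\FF(a,a')}\,\mu_{a+a'}\,.
\end{equation*}
They commute with the junctions between copies of $D$, and $h_0$ maps $\mu_a$ to $\mu_{A(h)a}$. Any $u_h$ can be written uniquely as $\mu_{a_h}T_{a_h}(y_h)$ with $y_h:h_0b_0\to b_0$. Since $a_{gh}=a_g+A(g)a_h$, equation \eqref{equivariant} becomes
\begin{equation*}
y_g\;g_0(y_h)=c(g,h)\,e^{-\frac i2\FF(a_g,\,A(g)a_h)}\ y_{gh}\,.
\end{equation*}
The argument of section \ref{ChanPaton} now applies to $\gamma(h)=E(y_h)\,\mathcal U_{h_0}$. The branes over a locally finite orbit of $(P,S)$ are therefore classified by the finite dimensional graded unitary representations of \eqref{algebra}, with $c$ replaced by the cocycle in the last equation. The existence of such a representation is the flux quantization condition, and twisting it by characters of $H$ turns on Wilson lines.

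\section{Conclusion}
\label{Conclusion}

We have shown that a unitary homogeneous boundary condition on $\RR^8$ must obey a linear gluing condition. This leads to a complete list of the corresponding D-branes on $\RR^8/\Gamma$, for all finite $\Gamma\subset Spin(8)$ and all discrete torsion, including the non-BPS branes. They are labelled by projective representations with the cocycle \eqref{shift}, and their boundary states are \eqref{mainstate}. For localized branes the list is the one proposed by Douglas.

We have not classified extended branes that vary along their worldvolume. The periodic tachyon backgrounds of \cite{CKLM} are of this kind and have no linear gluing condition, so some hypothesis like homogeneity is necessary. It would be interesting to extend the analysis to such branes, and to orientifolds, where we expect a real form of the algebra \eqref{algebra} to appear.

\end{document}
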